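\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tau_\lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\title{Optimal derivative loss for wave equations with a monotone degenerate factor and rough oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the derivative loss for the equation $u''+b(t)^2c(t)^2Au=0$, where $b$ is an arbitrary nondecreasing function, possibly vanishing, and $c$ is measurable and lies between two positive constants. We bound the energy growth from above by a single functional, which adds up the distances of $c$ from affine functions over windows of one wavelength. Up to constants, this functional is dominated by each of the three exponents recently obtained by Ghisi, Gobbino and Reissig, and it requires no regularity of $c$.

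We prove that, for every $b$, the resulting bound is optimal in the classes defined by bounds on the amplitude, the modulus of continuity, and any number of derivatives of $c$. This gives necessary and sufficient conditions for finite loss in these classes.

We also prove a lower bound that holds for each single coefficient. It characterizes finite loss for several families of speeds. When $b\equiv1$, it shows that absence of loss forces $c$ to belong to the Besov space $B^{1/2}_{2,\infty}$.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L80, 35L90, 35B65, 34C11.
\end{abstract}

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator on a Hilbert space. This paper is concerned with the regularity of solutions to
\begin{equation}\label{eqn:abstract}
u''(t)+b(t)^2c(t)^2Au(t)=0,\qquad t\in[0,T],
\end{equation}
whose model is the wave equation with speed $\gamma=bc$. Throughout, $b:[0,T]\to[0,+\infty)$ is nondecreasing and has positive integral, and $c$ is a measurable function with
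\[
0<\nu_1\le c(t)\le\nu_2\qquad\forall t\in[0,T].
\]
Both the vanishing of $b$ and the oscillations of $c$ can make a solution less regular than its data. Our goal is to find the size of this loss.

\step{Reduction to a family of ODEs}

The spectral theorem turns \eqref{eqn:abstract} into the equations
\begin{equation}\label{eqn:ode}
u''(t)+\lambda^2b(t)^2c(t)^2u(t)=0,\qquad\lambda>0.
\end{equation}
We set $E_\lambda(t):=u'(t)^2+\lambda^2u(t)^2$, and we denote by $\G(c,\lambda)$ the least number such that
\[
E_\lambda(t)\le\exp(\G(c,\lambda))\,E_\lambda(0)
\]
for all solutions and all $t\in[0,T]$. We say that $c$ has \emph{no loss} if $\G(c,\lambda)$ is bounded, and \emph{finite loss} if $\G(c,\lambda)=O(\log\lambda)$ as $\lambda\to+\infty$. For the wave equation in $\re^d$ these are the usual notions in the Sobolev scale. For a general $A$, lower bounds are relevant along frequencies seen by the spectrum; see \cite{GG23}.

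\step{The nondegenerate case}

For $b\equiv1$ the theory starts with Colombini, De Giorgi and Spagnolo \cite{CDS}, who bounded $\G$ in terms of a modulus of continuity. Singular bounds on $c'$ and $c''$ were treated in \cite{CDK,CDR}, and Zygmund-type conditions by Tarama \cite{T07}. Ghisi and Gobbino \cite{GG23} found the optimal loss when a modulus of continuity is combined with a bound on $c'$. In \cite{GG26} they unified the upper bounds through variational problems, and showed that orders higher than two give no new classes. They also constructed coefficients with no loss that belong to no space $W^{s,1}$ with $s>1/2$.

\step{The degenerate case}

A smooth speed that vanishes in a non-monotone way can produce infinite loss \cite{CS}. Speeds built on a regular monotone shape function were studied, among others, in \cite{Y97,RY,HR,HI}. For $b(t)=\exp(-t^{-\alpha})$ and $c(t)=\psi(1/t)$, with $\psi$ smooth, periodic and nonconstant, Tarama \cite{T95} used Floquet theory to show that $C^\infty$ well-posedness holds exactly when $\alpha\ge1/2$.

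The closest work is that of Ghisi, Gobbino and Reissig \cite{GGR}, who allow every monotone $b$. With $t_\lambda:=\sup\{t\in[0,T]:\nu_2\lambda tb(t)\le1\}$, they prove three estimates of the form
\begin{equation}\label{est:GGR}
E_\lambda(t)\le C\exp(\Phi_i(\lambda))\left[(1+\lambda^2t_\lambda^2)u'(0)^2+\lambda^2u(0)^2\right],\qquad i=0,1,2
\end{equation}
(Theorems 2.7, 2.11 and 2.17 there). The exponent $\Phi_0$ is a multiple of $\lambda\omega_c(1/\lambda)$, where $\omega_c(h):=\sup\{|c(t)-c(s)|:|t-s|\le h\}$. Up to constant factors, $\Phi_2$ is the minimum of
\begin{equation}\label{defn:Phi2}
\lambda\osc(c,(0,s])\int_{t_\lambda}^sb\,dt+\int_s^{s'}|c'|\,dt+\frac1\lambda\int_{s'}^T\frac{|c''|+|c'|^2}{b}\,dt
\end{equation}
over $t_\lambda\le s\le s'\le T$, subject to $|c'|\le\lambda bc^2$ in $(s',T]$. The exponent $\Phi_1$ corresponds to $s'=T$. They show that the factor $\lambda^2t_\lambda^2$ is optimal when $c\equiv1$, but prove no lower bound in the presence of oscillations.

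\step{Results of this paper}

We prove three theorems, none of which requires anything of $b$ beyond monotonicity.
\begin{itemize}
\item Theorem~\ref{thm:above} replaces the three exponents by one functional $Z_2(\lambda)$, defined for every measurable $c$. One always has $Z_2\le C(1+\Phi_i)$, and $Z_2$ can be bounded in cases where \eqref{est:GGR} does not even give finite loss.
\item Theorem~\ref{thm:class} determines the worst growth, up to constant factors, under bounds on the amplitude, the modulus of continuity and the derivatives of any order of $c$. The answer is an explicit integral, and a single coefficient attains it along a sequence of frequencies.
\item Theorem~\ref{thm:below} bounds an average of $\G(c,\cdot)$ from below, for \emph{every} $c$, by a quadratic analogue of $Z_2$. It extends Tarama's criterion to all monotone $b$ and to nonperiodic profiles. It also shows that the exponent $1/2$ in the examples of \cite{GG26} cannot be lowered.
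\end{itemize}

\step{Overview of the technique}

For the upper bound we replace $c$ by a different affine function in each window. We insert this approximation in an energy of the type used in \cite{T07}, which is a form of the Ermakov--Lewis invariant \cite{Lewis}. As in \cite{GGR}, the variation of $b$ enters with a favourable sign. Monotonicity serves two further purposes here: it controls polynomials by their weighted averages, and it allows us to absorb the term $|c'|^2$. Higher orders are reduced to the second by a weighted form of Marchaud's inequality \cite{DL}.

The counterexamples rely on resonance, as in \cite{CDS,GG23}. Since $b$ is rough, no explicit solutions are available, and we choose the perturbation window by window according to the phase of the solution.

The general lower bound comes from imaginary frequencies. This idea is borrowed from sum rules in spectral theory, and in particular from the Szeg\H{o} theorem for strings of Bessonov and Denisov \cite{BD}, where closely related local variances and Riccati identities appear. We give a direct proof of the inequality that we need.

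\step{Structure of the paper}

Section~\ref{sec:statements} contains the statements and their applications. Section~\ref{sec:energy} collects the general estimates, from above and from below. The theorems and corollaries are proved in Section~\ref{sec:proofs}.

\section{Statements and examples}\label{sec:statements}

Let
\[
B(t):=\int_0^tb(s)\,ds,\qquad t_*:=\max\{t\in[0,T]:B(t)=0\},\qquad\lambda_0:=1/B(T).
\]
The function $B$ is convex and maps $[t_*,T]$ bijectively onto $[0,B(T)]$. Its inverse $B^{-1}$ is concave. For $0<r\le x\le B(T)$ we define a \emph{window} and the corresponding average by
\[
J(x,r):=[B^{-1}(x-r),B^{-1}(x)],\qquad
\langle f\rangle_{x,r}:=\frac1r\int_{J(x,r)}f(t)b(t)\,dt.
\]
When $r=1/\lambda$, a window spans roughly one wavelength of \eqref{eqn:ode}. We measure the oscillation of $c$ in a window by
\[
\beta_k(x,r):=\min_{\deg P<k}\langle|c-P|\rangle_{x,r},\qquad
\var(x,r):=\min_{\eta\in\re}\langle(c-\eta)^2\rangle_{x,r},
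\]
where $P$ ranges over polynomials in $t$. Note that $\beta_k\le\nu_2$ and $\var\le\nu_2^2$. For $\lambda\ge\lambda_0$ we set
\[
Z_k(\lambda):=\lambda\int_{1/\lambda}^{B(T)}\beta_k(x,1/\lambda)\,dx,\qquad
V(\lambda):=\lambda\int_{1/\lambda}^{B(T)}\var(x,1/\lambda)\,dx.
\]
These are continuous versions of sums over consecutive windows. The degeneracy is measured by
\[
\tl:=B^{-1}(1/\lambda),\qquad L(\lambda):=\log(1+\lambda\tl).
\]
By concavity $L$ is nondecreasing, and $\log(1+1/b(T))\le L(\lambda)\le\log(1+\lambda T)$.

The letter $C$ denotes positive constants that depend only on $\nu_1$, $\nu_2$, $b(T)$, and on the order $k$ when there is one. Constants in the notation $O(\cdot)$ may depend on all the data.

\subsection{Estimate from above}

\begin{thm}[Upper bound for every coefficient]\label{thm:above}
For every $\lambda\ge\lambda_0$, every solution to \eqref{eqn:ode} satisfies
\begin{equation}\label{th:above}
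E_\lambda(t)\le C\exp(CZ_2(\lambda))\left[\lambda^2\tl^2u'(0)^2+\lambda^2u(0)^2\right]\qquad\forall t\in[0,T].
\end{equation}
In particular, $\G(c,\lambda)\le C(L(\lambda)+Z_2(\lambda))$. Moreover, for every $k\ge3$,
\begin{equation}\label{th:marchaud}
Z_2(\lambda)\le C\Bigl(1+\sup_{\lambda_0\le\mu\le\lambda}Z_k(\mu)\Bigr).
\end{equation}
\end{thm}

For $b\equiv1$ this is essentially known \cite{T07,GG26}. The next statement compares it with \eqref{est:GGR}.

\begin{prop}[Comparison with the three exponents]\label{prop:compare}
Let $\lambda\ge\lambda_0$. Then $\tl\le(1+\nu_2)t_\lambda$ and $Z_2(\lambda)\le(T+B(T))\lambda\omega_c(1/\lambda)$. If $t_*\le s\le s'\le T$, $s>0$, and $c$ is of class $C^1$ in $[s,s']$ and of class $C^2$ in $[s',T]$, then
\begin{equation}\label{th:compare}
Z_2(\lambda)\le\lambda B(s)\osc(c,(0,s])+\int_s^{s'}|c'|\,dt+\frac1\lambda\int_{s'}^T\frac{|c''|}{b}\,dt+2\nu_2.
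\end{equation}
Consequently $Z_2\le C(1+\Phi_i)$ for $i=0,1,2$, whenever $\Phi_i$ is defined.
\end{prop}

Thus the term $|c'|^2$ in \eqref{defn:Phi2} and the constraint on $s'$ can both be dropped. Numerical constants in the exponent are discussed in Remark~\ref{rmk:constants}.

\begin{ex}[Jumps and Zygmund coefficients]
If $c$ has bounded variation, then $Z_2$ is bounded, whereas a single jump makes $\Phi_0$ of order $\lambda$. Next, let $c$ be continuous with
\[
|c(t+h)-2c(t)+c(t-h)|\le Mh\log^j(e+1/h),\qquad j\in\{0,1\}.
\]
Whitney's inequality \cite{DL} bounds the distance of $c$ from affine functions on an interval by its second differences there. With Lemma~\ref{lem:windows}(i),(ii) this gives $Z_2(\lambda)=O(\log^j\lambda)$. Hence, for every $b$, Zygmund oscillations add nothing to the loss caused by the degeneracy, and log-Zygmund oscillations give finite loss. Such coefficients can be nowhere differentiable, with $\Phi_0$ of order $\log^{j+1}\lambda$.
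\end{ex}

\subsection{Optimal loss under prescribed bounds}

Assume that $\nu:=\nu_2-\nu_1>0$, and fix an integer $k\ge2$ together with
\begin{itemize}
\item a nondecreasing function $g_0:(t_*,T]\to(0,\nu]$,
\item nonincreasing functions $g_1,\dots,g_k:(t_*,T]\to[0,+\infty)$,
\item a nondecreasing function $\omega:(0,+\infty)\to(0,+\infty)$ with $\omega(0^+)=0$ and $\omega(h)/h$ nonincreasing.
\end{itemize}
Let $\CC$ be the class of coefficients $c:[0,T]\to[\nu_1,\nu_2]$ such that, for all $s,t\in(t_*,T]$ and $1\le i\le k$,
\[
\osc(c,(t_*,t])\le g_0(t),\qquad|c(t)-c(s)|\le\omega(|t-s|),\qquad|c^{(i)}(t)|\le b(t)^ig_i(t).
\]
Any of $\omega,g_1,\dots,g_k$ may be identically $+\infty$, in which case the corresponding condition is omitted. When $g_i$ is finite, $c$ is required to be of class $C^i$ in $(t_*,T]$. This setting includes every nonincreasing bound on $|c^{(i)}|$, as well as the scales based on $b/B$ in \cite{GGR}. We define
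\[
a(t,\lambda):=\min\left\{g_0(t),\ \omega\Bigl(\frac1{\lambda b(t)}\Bigr),\ \frac{g_1(t)}{\lambda},\dots,\frac{g_k(t)}{\lambda^k}\right\},\qquad
m(\lambda):=\lambda\int_{t_*}^Ta(t,\lambda)b(t)\,dt.
\]

\begin{thm}[Optimal growth in the class $\CC$]\label{thm:class}
The following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{(Estimate from above).} For every $c\in\CC$ and every $\lambda\ge\lambda_0$,
\[
\G(c,\lambda)\le C\Bigl(L(\lambda)+\sup_{\lambda_0\le\mu\le\lambda}m(\mu)\Bigr).
\]
If $k=2$, the supremum can be replaced by $m(\lambda)$.
\item \emph{(Optimality at each frequency).} For every $\lambda\ge\lambda_0$ there is a smooth $c\in\CC$ such that $L(\lambda)+m(\lambda)\le C(1+\G(c,\lambda))$.
\item \emph{(Optimality for one coefficient).} Suppose that at least one of $\omega,g_1,\dots,g_k$ is finite. Let $\lambda_n\to+\infty$ be any sequence with $L(\lambda_n)+m(\lambda_n)\to+\infty$. Then there is $c\in\CC$ such that
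\[
\limsup_{n\to+\infty}\frac{\G(c,\lambda_n)}{L(\lambda_n)+m(\lambda_n)}\ge\frac1C.
\]
\end{enumerate}
\end{thm}

Under the assumption of (iii), let $R\ge1$ be any nondecreasing function. It follows that $\G(c,\cdot)=O(R)$ for every $c\in\CC$ if and only if $L+m=O(R)$. In particular,
\begin{equation}\label{th:criterion}
\text{every }c\in\CC\text{ has finite loss}\quad\Longleftrightarrow\quad m(\lambda)=O(\log\lambda).
\end{equation}

\begin{cor}[Exact thresholds for one derivative]\label{cor:thresholds}
Let $i\ge1$, let $g:(t_*,T]\to[0,+\infty)$ be nonincreasing, and consider all coefficients with values in $[\nu_1,\nu_2]$, of class $C^i$ in $(t_*,T]$, such that $|c^{(i)}|\le b^ig$. They all have finite loss if and only if, as $t\to t_*^+$,
\[
\int_t^Tb(s)g(s)\,ds=O(|\log B(t)|)\quad\text{if }i=1,\qquad
g(t)^{1/i}=O\left(\frac{|\log B(t)|}{B(t)}\right)\quad\text{if }i\ge2.
\]
\end{cor}

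So the two scales in \cite[Corollaries 2.14 and 2.19]{GGR} cannot be enlarged by a factor that increases to infinity as $t\to t_*^+$, whatever $b$ is, when the corresponding derivative is the only one controlled. In the second of those corollaries, the assumption on $c'$ is not needed for finite loss.

\subsection{Estimate from below for each coefficient}

Theorem~\ref{thm:class} concerns the worst element of a class. The next result applies to a given coefficient, with no resonance assumption.

\begin{thm}[Lower bound for every coefficient]\label{thm:below}
For every $\lambda\ge\lambda_0$,
\begin{equation}\label{th:below}
L(\lambda)+V(\lambda)\le C\left(1+\int_0^{+\infty}\frac{\lambda\,\G(c,\mu)}{\lambda^2+\mu^2}\,d\mu\right).
\end{equation}
Consequently, let $R\ge1$ be nondecreasing, with $R(\lambda)/\lambda^\alpha$ eventually nonincreasing for some $\alpha<1$. Then
\begin{equation}\label{th:chain}
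L+Z_2=O(R)\quad\Longrightarrow\quad\G(c,\cdot)=O(R)\quad\Longrightarrow\quad L+V=O(R).
\end{equation}
\end{thm}

The two bounds meet in the following two situations.

\begin{cor}[Finitely many values]\label{cor:finite}
If $c$ takes finitely many values, the three conditions in \eqref{th:chain} are equivalent. In particular, $c$ has finite loss if and only if $V(\lambda)=O(\log\lambda)$.
\end{cor}

\begin{cor}[A profile composed with a phase]\label{cor:phase}
Assume that $b>0$ in $(0,T]$, and let $c=\psi\circ\varphi$, where
\begin{itemize}
\item $\psi\in C^2(\re;[\nu_1,\nu_2])$ has bounded first and second derivatives, and there is $\delta>0$ such that $\int_y^{y+1}(\psi-\eta)^2\ge\delta$ for all $y,\eta\in\re$;
\item $\varphi\in C^2((0,T])$ satisfies $\varphi'<0$ and $|\varphi''|\le K|\varphi'|^2$ for some $K$, and $|\varphi'|/b$ is nonincreasing.
\end{itemize}
Then $c$ has finite loss if and only if
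\[
|\varphi'(t)|=O\left(\frac{b(t)}{B(t)}|\log B(t)|\right)\qquad\text{as }t\to0^+.
\]
\end{cor}

\begin{ex}[Exponentially flat factor]
After a rescaling of the phase, every nonconstant smooth periodic or quasi-periodic profile is admissible. If $b(t)=\exp(-t^{-\alpha})$, then $b|\log B|/B$ is of order $t^{-2\alpha-1}$. Hence $c(t)=\psi(t^{-\kappa})$, with $\kappa>0$, has finite loss exactly when $\kappa\le2\alpha$. The periodic case with $\kappa=1$ is the theorem of \cite{T95}.
\end{ex}

Theorem~\ref{thm:below} also has content in the absence of degeneracy.

\begin{cor}[Necessary regularity]\label{cor:besov}
Let $b\equiv1$, and let $\G(c,\cdot)=O(R)$ with $R$ as in Theorem~\ref{thm:below}. Then
\[
\int_0^{T-h}|c(t+h)-c(t)|^2\,dt=O\bigl(hR(1/h)\bigr)\qquad\text{as }h\to0^+.
\]
In particular, no loss implies $c\in B^{1/2}_{2,\infty}$, and finite loss implies $c\in W^{s,1}$ for every $s<1/2$.
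\end{cor}

By the examples of \cite{GG26} recalled in the introduction, the exponent $1/2$ is optimal.

\begin{rmk}[What is not determined]
Our two-sided bounds hold up to constant factors, so they do not give the exact number of derivatives lost when the loss is finite. For $k\ge3$, the bounds in Theorem~\ref{thm:class} match only after taking the supremum over lower frequencies, which does not affect comparisons with monotone rates. Finally, for a general single coefficient a gap remains between $V$ and $Z_2$. Inside this gap cancellations matter, as the examples of \cite{GG26} show.
\end{rmk}

\section{General energy estimates}\label{sec:energy}

We never approximate $b$. Instead we use the following fact: if $g$ is monotone and $f\ge0$ is absolutely continuous, then $gf-\int gf'\,dt$ is monotone in the same direction as $g$. Thus a nonincreasing weight can be treated as a constant in a Gronwall estimate from above, and a nondecreasing weight in an estimate from below.

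\begin{lemma}[Properties of windows]\label{lem:windows}
Let $0<r\le x\le B(T)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $J(x,r)=[s_0,s_1]$, then $b(s_0)|J(x,r)|\le r\le b(s_1)|J(x,r)|$. The ratio $|J(x,r)|/r$ is nondecreasing in $r$. Moreover $\lambda\tl b(\tl)\ge1$, and hence
\begin{equation}\label{est:logb}
\log\frac{b(T)}{b(\tl)}\le CL(\lambda)\qquad\forall\lambda\ge\lambda_0.
\end{equation}
\item For every $f\ge0$ one has $\frac1r\int_r^{B(T)}\bigl(\int_{J(x,r)}f\,dt\bigr)dx\le\int_0^Tf\,dt$. If $G$ is nondecreasing in $(x_0,B(T)]$ and $x_0+r\le B(T)$, then
\[
\frac1r\int_{x_0+r}^{B(T)}(G(x)-G(x-r))\,dx\le\sup G-\inf G.
\]
\item Let $f\ge0$ have Lebesgue mean at least $\eta\ge0$ on every interval $I$ with $J(x,r/2)\subseteq I\subseteq J(x,r)$. Then $\langle f\rangle_{x,r}\ge\eta/2$.
\item For every polynomial $D$ of degree less than $k$ and every $i\ge0$,
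\[
\sup_{J(x,r/2)}|D^{(i)}|\le C\,|J(x,r/2)|^{-i}\,\langle|D|\rangle_{x,r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from the monotonicity of $b$ and the concavity of $B^{-1}$. The first part of (ii) is Fubini's theorem, since each $t$ lies in $J(x,r)$ for a set of $x$ of measure at most $r$. The second part follows by translating the variable in one of the two terms.

For (iii), let $s:=B^{-1}(x-r/2)$. If $0<y<b(s)$, the set $I_y:=\{t\in J(x,r):b(t)>y\}$ is an interval containing $J(x,r/2)$. Therefore
\[
r\langle f\rangle_{x,r}\ge\int_0^{b(s)}\!\!\int_{I_y}f\,dt\,dy\ge\eta\int_0^{b(s)}|I_y|\,dy=\eta\int_{J(x,r)}\min\{b,b(s)\}\,dt\ge\frac{\eta r}2,
\]
where the last step uses only the part of the window to the left of $s$.

For (iv), all norms on polynomials of degree less than $k$ are equivalent. By scaling, on any interval $I$ the mean of $|D|$ is at least $C^{-1}\sup_I|D|$, and $\sup_I|D^{(i)}|\le C|I|^{-i}\sup_I|D|$. It remains to apply (iii) to $f=|D|$.
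\end{proof}

The next estimate is the only one from above that we need.

\begin{prop}[A family of energies]\label{prop:energy}
On an interval $[s_0,s_1]\subseteq[0,T]$, let $\kappa$ be positive and nondecreasing, and let $w>0$ and $p$ be absolutely continuous. For a solution to \eqref{eqn:ode} set
\[
\E:=\frac{(wu'-pu)^2}{\kappa^2}+\frac{u^2}{w^2}.
\]
Then, for every $t\in[s_0,s_1]$,
\[
\E(t)\le\E(s_0)\exp\int_{s_0}^t\left(\frac{2|w'-p|}{w}+\frac{\left|\kappa^2w^{-2}-\lambda^2\gamma^2w^2+(w'-p)p-wp'\right|}{\kappa}\right)ds.
\]
\end{prop}

\begin{proof}
The functions $X:=wu'-pu$ and $Y:=u/w$ satisfy
\[
X'=\frac{w'-p}{w}X+\left[(w'-p)p-wp'-\lambda^2\gamma^2w^2\right]Y,\qquad
Y'=\frac{X}{w^2}-\frac{w'-p}{w}Y.
\]
Since $2|XY|\le\kappa\E$, the quantity $2XX'/\kappa^2+2YY'$ is at most $\E$ times the integrand in the statement. The weight $\kappa^{-2}$ is nonincreasing, so Gronwall's lemma applies.
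\end{proof}

\begin{rmk}[Explicit constants]\label{rmk:constants}
Take $\kappa=\lambda b$. For $w=d^{-1/2}$ and $p=0$, the integrand equals $|d'|/d+\lambda b|d^2-c^2|/d$. For $w=c^{-1/2}$ and $p=w'$, it is at most $\frac{3}{4\lambda b}(|c''|/c^2+|c'|^2/c^3)$. Used in place of the hyperbolic and Tarama-type estimates of \cite[Section 3]{GGR}, these two choices give \eqref{est:GGR} with the first-order term of the exponent halved and the second-order term divided by four.
\end{rmk}

We turn to estimates from below. The first one extends the optimality statement of \cite[Theorem 2.1]{GGR} to all $c$.

\begin{prop}[Growth due to the degeneracy]\label{prop:degenerate}
For every $\lambda\ge\lambda_0$ one has $L(\lambda)\le C+\G(c,\lambda)$.
\end{prop}

\begin{proof}
In $[0,\tl/2]$ monotonicity gives $b\le2B(\tl)/\tl=2/(\lambda\tl)$. Hence $\lambda\gamma\le1/s$ in $[0,s]$, where $s:=\tl/(2\max\{1,\nu_2\})$. By Sturm comparison, the solution with $u(0)=0$ and $u'(0)=1$ satisfies $u(s)\ge s\sin1$. Thus $\G(c,\lambda)\ge2\log(\lambda\tl)-C$. Since also $\G\ge0$, the conclusion follows.
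\end{proof}

For the second one we use a classical theorem of Phragm\'en--Lindel\"of type \cite[Section III.E]{Koosis}. Let $f$ be entire of exponential type, with $\log^+|f(\mu)|/(1+\mu^2)$ integrable on $\re$, and let $\ell:=\limsup_{\lambda\to+\infty}\lambda^{-1}\log|f(i\lambda)|$. Then
\begin{equation}\label{est:PL}
\log|f(i\lambda)|\le\ell\lambda+\frac1\pi\int_\re\frac{\lambda\log^+|f(\mu)|}{\lambda^2+\mu^2}\,d\mu\qquad\forall\lambda>0.
\end{equation}

\begin{prop}[Imaginary frequencies]\label{prop:imaginary}
Let $\lambda>0$ and $q:=\lambda\gamma$. The solution to $y'=q^2-y^2$ with $y(0)=\lambda$ exists and is positive in $[0,T]$, and
\[
\int_0^T\frac{(y-q)^2}{y}\,dt\le\frac2\pi\int_0^{+\infty}\frac{\lambda\,\G(c,\mu)}{\lambda^2+\mu^2}\,d\mu.
\]
\end{prop}

\begin{proof}
For $z\in\mathbb{C}$ consider the system
\[
u'=-izv,\qquad v'=-iz\gamma^2u,\qquad u(0)=v(0)=1.
\]
The function $f(z):=u(T)v(T)$ is entire of exponential type. If $z=\pm\mu$ with $\mu>0$, the real and imaginary parts of $u$ solve \eqref{eqn:ode} at frequency $\mu$, each with initial energy $\mu^2$. Hence
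\[
|f(\pm\mu)|\le\tfrac12\left(|u(T)|^2+|v(T)|^2\right)\le\exp(\G(c,\mu)).
\]

If $z=i\lambda$, then $u'=\lambda v$ and $v'=\lambda\gamma^2u$. So $u$ and $v$ are positive, $y=\lambda v/u$, and $(\log uv)'=y+q^2/y$. Therefore
\begin{equation}\label{eqn:excess}
\log f(i\lambda)=2\lambda\int_0^T\gamma\,dt+\int_0^T\frac{(y-q)^2}{y}\,dt.
\end{equation}
For every positive $d\in C^1([0,T])$, the function $H:=du^2+v^2/d$ satisfies
\[
2uv\le H,\qquad H'\le\left(|d'|/d+\lambda(d+\gamma^2/d)\right)H.
\]
Hence $\ell\le\int_0^T(d+\gamma^2/d)\,dt$. We let $d\ge\ep$ converge to $\gamma+\ep$ boundedly and almost everywhere, and then let $\ep\to0^+$. This gives $\ell\le2\int_0^T\gamma\,dt$. If the right-hand side of the statement is finite, we conclude by comparing \eqref{est:PL} and \eqref{eqn:excess}. Otherwise there is nothing to prove.
\end{proof}

The last estimate provides the building block of the counterexamples. We use the notation of Theorem~\ref{thm:class}, and we set $c_*:=(\nu_1+\nu_2)/2$.

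\begin{prop}[Resonant perturbations]\label{prop:resonance}
Let $d\in C^1([0,T])$ satisfy $|d-c_*|\le\nu/4$, let $\lambda\ge\lambda_0$, and let $\sigma\in(t_*,T]$. Then there is a smooth function $\delta$, with compact support in $(\tl,\sigma)$, such that for all $s,t\in(t_*,T]$ and $1\le i\le k$
\begin{equation}\label{th:delta}
|\delta(t)|\le\tfrac18a(t,\lambda),\qquad|\delta(t)-\delta(s)|\le\tfrac14\omega(|t-s|),\qquad|\delta^{(i)}(t)|\le b(t)^ig_i(t),
\end{equation}
and
\begin{equation}\label{th:resonance}
L(\lambda)+\lambda\int_{t_*}^\sigma a(t,\lambda)b(t)\,dt\le C\left(1+\G(d+\delta,\lambda)+\int_0^T|d'|\,dt\right).
\end{equation}
(If $\sigma\le\tl$, we take $\delta=0$.)
\end{prop}

\begin{proof}
We write $c:=d+\delta$. By the first bound in \eqref{th:delta}, its values will lie in $[\nu_1,\nu_2]$.

\step{Good cells}
We call \emph{cells} the windows $Q=J((j+1)/\lambda,1/\lambda)$ with $j\ge1$ an integer and $(j+1)/\lambda\le B(\sigma)$. We set $a_Q:=\inf_Qa(\cdot,\lambda)$. The function $a(\cdot,\lambda)$ takes values in $[0,\nu]$, and is the minimum of a nondecreasing and a nonincreasing function. Its total variation is therefore at most $2\nu$, and
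\[
\lambda\int_{t_*}^\sigma a(t,\lambda)b(t)\,dt\le\sum_Qa_Q+4\nu.
\]
A cell $[s_0,s_1]$ is \emph{good} if $b(s_1)\le2b(s_0)$. By \eqref{est:logb}, at most $CL(\lambda)$ cells are not good. Hence
\begin{equation}\label{est:good}
\lambda\int_{t_*}^\sigma a(t,\lambda)b(t)\,dt\le\sum_{Q\text{ good}}a_Q+CL(\lambda).
\end{equation}

\step{Construction}
We follow the solution with $u(0)=0$ and $u'(0)=1$, and we place one bump in each good cell, proceeding from left to right. Let $Q=[s_0,s_1]$ be good, and let $\kappa:=\lambda b(s_0)$, so that $|Q|\ge1/(2\kappa)$. In $Q$ we write $\kappa u=\rho\sin\theta$ and $u'=\rho\cos\theta$. For any coefficient with values in $[\nu_1,\nu_2]$,
\[
\theta'=\kappa\cos^2\theta+\frac{\lambda^2\gamma^2}{\kappa}\sin^2\theta\in\left[\frac\kappa\Gamma,\Gamma\kappa\right],\qquad\Gamma:=\max\{1,\nu_1^{-2},4\nu_2^2\}.
\]
With $c=d$ in $Q$, the angle increases by at least $1/(4\Gamma)$ in the first half of $Q$. So this half contains a time $s$ at which $\theta$ has distance at least $1/(8\Gamma)$ from $\frac\pi2\mathbb{Z}$. Let $\ell:=1/(16\Gamma^2\kappa)$. However we modify $c$ after $s$, the distance remains at least $1/(16\Gamma)$ in $[s,s+\ell]\subseteq Q$. In this interval $uu'$ has constant sign, and $|uu'|\ge\rho^2/(C\kappa)$.

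Fix a nonzero $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$, and set in $Q$
\[
\delta(t):=-\operatorname{sign}(u(s)u'(s))\,\ep\,a_Q\,\chi\left(\frac{t-s}{\ell}\right).
\]
Outside the good cells we set $\delta:=0$. In $Q$ we have $|\delta^{(i)}|\le C\ep a_Q\kappa^i\le C\ep b^ig_i$. The increment of one bump over a distance $h$ is at most
\[
C\ep\,\omega(1/\kappa)\min\{1,\kappa h\}\le C\ep\,\omega(h),
\]
and an increment of $\delta$ involves at most two bumps. Thus \eqref{th:delta} holds for some $\ep>0$ that depends only on $\nu_1$, $\nu_2$, $k$.

\step{Growth}
The energy $W:=u'^2+\lambda^2b^2d^2u^2$ is positive, and $W(0)=1$. Since the weight $b^2$ is nondecreasing,
\[
\log W(T)\ge-\int_0^T\frac{2|d'|}{d}\,dt-\int_0^T\frac{2\lambda^2b^2(c+d)\,\delta\,uu'}{W}\,dt.
\]
On the support of each bump we have $\delta uu'\le0$ and $W\le C\rho^2$. Hence that bump contributes at least $C^{-1}\kappa\int_Q|\delta|\,dt\ge a_Q/C$ to the right-hand side. Since $W(T)\le CE_\lambda(T)$ and $E_\lambda(0)=1$, we obtain
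\[
\sum_{Q\text{ good}}a_Q\le C\left(1+\G(c,\lambda)+\int_0^T|d'|\,dt\right).
\]
Together with \eqref{est:good} and Proposition~\ref{prop:degenerate}, this proves \eqref{th:resonance}.
\end{proof}

\section{Proofs of the main results and corollaries}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:above}}

Set $r:=1/\lambda$ and
\[
\kappa(t):=\max\{\lambda b(t),1/\tl\},\qquad U(t):=\left(u(t),u'(t)/\kappa(t)\right).
\]
By Lemma~\ref{lem:windows}(i), we have $\kappa=\lambda b$ in $[\tl,T]$, and $1/\tl\le\kappa\le\lambda b(T)$ everywhere. Therefore
\[
E_\lambda(t)\le\lambda^2(1+b(T)^2)|U(t)|^2,\qquad|U(0)|^2\le u(0)^2+\tl^2u'(0)^2.
\]
So \eqref{th:above} follows once we show that $|U(t)|^2\le C\exp(CZ_2(\lambda))|U(0)|^2$.

\step{Choice of the nodes}
Proposition~\ref{prop:energy} with $w=1$ and $p=0$ gives
\begin{equation}\label{est:kow}
|U(t)|^2\le|U(s)|^2\exp\left((1+\nu_2^2)\int_s^t\kappa\right)\qquad\text{for }s\le t.
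\end{equation}
If $B(T)\le2r$, then $T\le2\tl$ by concavity. In this case $\int_0^T\kappa\le4$, and we are done. So assume that $B(T)>2r$.

Given $x_1\in[r,3r/2]$, let $x_j:=x_1+(j-1)r/2$, and let $N\ge2$ be the last index with $x_N\le B(T)$. The mean of $\sum_{j\le N}\beta_2(x_j,r)$ with respect to $x_1$ is $2Z_2(\lambda)$. We can thus choose $x_1$ so that
\begin{equation}\label{est:sum}
\sum_{j=1}^Ne_j\le2Z_2(\lambda),\qquad\text{where }e_j:=\beta_2(x_j,r).
\end{equation}
Let $s_j:=B^{-1}(x_j)$. Then $\int_0^{s_1}\kappa\le3$ and $\int_{s_N}^T\kappa\le1/2$. By \eqref{est:kow}, it remains to control the growth of $U$ in $[s_1,s_N]$, where $\kappa=\lambda b$.

\step{Affine approximations}
For $2\le j\le N$, let $P_j$ be an affine function with $\langle|c-P_j|\rangle_{x_j,r}=e_j$, and let $\xi_j(t):=P_j'/\kappa(t)$. We use $P_j$ in the interval $I_j:=[s_{j-1},s_j]=J(x_j,r/2)$. We claim that, with a constant $K$ of the same type as $C$,
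\begin{gather}
|P_j|\le K\quad\text{and}\quad|\xi_j|\le K\quad\text{in }I_j,\label{est:P}\\
|P_{j+1}(s_j)-P_j(s_j)|+|\xi_{j+1}(s_j)-\xi_j(s_j)|\le C(e_j+e_{j+1})\quad\text{for }2\le j<N.\label{est:jumps}
\end{gather}
Indeed, $\langle|P_j|\rangle_{x_j,r}\le2\nu_2$, so Lemma~\ref{lem:windows}(iv) bounds $P_j$ in $I_j$. The window $J(x_{j-1},r/2)$ is contained in $J(x_j,r)$, and hence $\langle|P_j|\rangle_{x_{j-1},r/2}\le4\nu_2$. Parts (iv) and (i) of the lemma give
\[
|P_j'|\le C|J(x_{j-1},r/4)|^{-1}\le C\kappa(s_{j-1}).
\]
Since $\kappa$ is nondecreasing, this proves \eqref{est:P}.

Next, $I_j$ is contained in both $J(x_j,r)$ and $J(x_{j+1},r)$. Therefore
\[
\langle|P_{j+1}-P_j|\rangle_{x_j,r/2}\le2(e_j+e_{j+1}).
\]
Now \eqref{est:jumps} follows from part (iv) and the bound $|J(x_j,r/4)|\ge1/(4\kappa(s_j))$.

\step{The quadratic term}
In $I_j$ the function $\xi_j$ has constant sign and nonincreasing modulus. Its total variation is therefore $|\xi_j(s_{j-1})|-|\xi_j(s_j)|$. Setting $H_j:=P_j\xi_j-K|\xi_j|$ and integrating by parts, we find
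\[
\int_{I_j}\frac{|P_j'|^2}{\kappa}\,dt=\Bigl[P_j\xi_j\Bigr]_{s_{j-1}}^{s_j}-\int_{I_j}P_j\,d\xi_j\le H_j(s_j)-H_j(s_{j-1}).
\]
By \eqref{est:P} and \eqref{est:jumps}, we have $|H_j|\le C$ in $I_j$ and $|H_{j+1}(s_j)-H_j(s_j)|\le C(e_j+e_{j+1})$. Summing over $j$ and using \eqref{est:sum}, we obtain
\begin{equation}\label{est:quadratic}
\sum_{j=2}^N\int_{I_j}\frac{|P_j'|^2}{\kappa}\,dt\le C(1+Z_2(\lambda)).
\end{equation}

\step{Energy estimate}
Fix a smooth positive function $F$ on $\re$ that equals $y^{-1/2}$ for $y\in[\nu_1,\nu_2]$ and is constant outside a compact set. In $I_j$ we apply Proposition~\ref{prop:energy} with $w:=F(P_j)$ and $p:=w'$, and we call $\E_j$ the resulting energy. Since $F(c)=c^{-1/2}$,
\[
|w^{-2}-c^2w^2|\le C|w-F(c)|\le C|P_j-c|,\qquad|ww''|\le C|P_j'|^2.
\]
Moreover $\int_{I_j}\kappa|P_j-c|\,dt\le e_j$. Hence
\[
\E_j(t)\le\E_j(s_{j-1})\exp\left(Ce_j+C\int_{I_j}\frac{|P_j'|^2}{\kappa}\,ds\right)\qquad\forall t\in I_j.
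\]
To pass from one interval to the next, observe that $\E_j=|M(P_j,\xi_j)U|^2$, where
\[
M(P,\xi):=\begin{pmatrix}1/F(P)&0\\-F'(P)\xi&F(P)\end{pmatrix}.
\]
This matrix has determinant one, and it is bounded and Lipschitz continuous on $[-K,K]^2$. Thus $C^{-1}|U|^2\le\E_j\le C|U|^2$, and \eqref{est:jumps} gives
\[
\E_{j+1}(s_j)\le\E_j(s_j)\exp(C(e_j+e_{j+1})).
\]
We multiply these inequalities and use \eqref{est:sum} and \eqref{est:quadratic}. This gives $|U(t)|^2\le C\exp(CZ_2(\lambda))|U(s_1)|^2$ in $[s_1,s_N]$, and proves \eqref{th:above}. The bound on $\G$ follows because $L$ is bounded from below.

\step{Higher orders}
Fix $x\in[r,B(T)]$, and let $n_0$ be the largest integer with $2^{n_0}r\le x$. For $0\le n\le n_0$, let $S_n$ be a polynomial that realizes $\ep_n:=\beta_k(x,2^nr)$. Set $S_{n_0+1}:=0$, $\ep_{n_0+1}:=\nu_2$, and $D_n:=S_n-S_{n+1}$. Then
\[
S_0=\sum_{n=0}^{n_0}D_n,\qquad\langle|D_n|\rangle_{x,2^nr}\le\ep_n+2\ep_{n+1}.
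\]
For $n\ge1$, Lemma~\ref{lem:windows}(i) gives $|J(x,r)|\le2^{1-n}|J(x,2^{n-1}r)|$. By Taylor's formula and part (iv) with $i=2$, in $J(x,r)$ the polynomial $D_n$ is within $C4^{-n}(\ep_n+\ep_{n+1})$ of an affine function. We approximate $D_0$ by zero. Since $4^{-n_0}\le4r^2/x^2$, it follows that
\[
\beta_2(x,r)\le C\sum_{n\ge0,\ 2^nr\le x}4^{-n}\beta_k(x,2^nr)+C\frac{r^2}{x^2}.
\]
Multiplying by $\lambda$ and integrating in $x$, we get
\[
Z_2(\lambda)\le C\sum_{n\ge0,\ 2^{-n}\lambda\ge\lambda_0}2^{-n}Z_k(2^{-n}\lambda)+C,
\]
which implies \eqref{th:marchaud}.\qed

\subsection{Proof of Proposition~\ref{prop:compare}}

In $(t_\lambda,T]$ one has $b\ge1/(\nu_2\lambda t_\lambda)$. Hence $1/\lambda=B(\tl)\ge(\tl-t_\lambda)/(\nu_2\lambda t_\lambda)$, which is the first assertion.

Let $r:=1/\lambda$ and $J:=J(x,r)$. The second assertion follows from Lemma~\ref{lem:windows}(ii), because
\[
\beta_2(x,r)\le\omega_c(|J|)\le(1+\lambda|J|)\,\omega_c(1/\lambda).
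\]

To prove \eqref{th:compare}, we bound $\beta_2(x,r)$ by $\osc(c,(0,s])$ if $J\subseteq[0,s]$, and by $\int_J|c'|$ if $J\subseteq[s,s']$. If $J\subseteq[s',T]$, we use Taylor's formula at the left endpoint, together with
\begin{equation}\label{est:taylor}
(t-y)b(y)\le B(t)-B(y)\le r\qquad\text{for }y\le t\text{ in }J.
\end{equation}
This gives $\beta_2(x,r)\le r\int_J|c''|/b$. The remaining windows correspond to a set of $x$ of measure at most $2r$. Lemma~\ref{lem:windows}(ii) now yields \eqref{th:compare}. The comparison with \eqref{defn:Phi2} follows because $t_\lambda\ge t_*$ and $\lambda B(t_\lambda)\le1/\nu_2$.\qed

\subsection{Proof of Theorem~\ref{thm:class}}

\step{Estimate from above}
Let $c\in\CC$, $r:=1/\lambda$, $x>r$, and $J(x,r)=[s_0,s_1]$. Approximating $c$ by a constant, we see that $\beta_k(x,r)$ is at most $g_0(s_1)$ and at most $\omega(r/b(s_0))$. If $g_i$ is finite, let $P$ be the Taylor polynomial of degree $i-1$ at $s_0$. By \eqref{est:taylor},
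\[
|c(t)-P(t)|\le\int_{s_0}^t(t-y)^{i-1}b(y)^ig_i(y)\,dy\le r^ig_i(s_0)\qquad\forall t\in[s_0,s_1].
\]
Altogether, $\beta_k(x,r)\le a(s_0,\lambda)+g_0(s_1)-g_0(s_0)$. By Lemma~\ref{lem:windows}(ii), this gives $Z_k(\lambda)\le m(\lambda)+\nu$. Statement (i) now follows from Theorem~\ref{thm:above}.

\step{Optimality at each frequency}
We apply Proposition~\ref{prop:resonance} with $d\equiv c_*$ and $\sigma=T$. By \eqref{th:delta} and the monotonicity of $g_0$, the coefficient $c_*+\delta$ belongs to $\CC$. This proves (ii).

\step{Optimality for one coefficient}
We construct $c:=c_*+\sum_{j\ge1}\delta_j$ inductively. The term $\delta_j$ is given by Proposition~\ref{prop:resonance} with $d=c_{j-1}:=c_*+\sum_{i<j}\delta_i$, at a frequency $\mu_j\ge j$ taken from the sequence $(\lambda_n)$. Before choosing $\mu_j$, we fix $\sigma_j\in(t_*,T]$ such that $\sigma_j\le t_*+1/j$ and $\delta_1,\dots,\delta_{j-1}$ vanish in $[0,\sigma_j]$. There are two cases.

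\emph{Case 1: one of $g_1,\dots,g_k$ is finite, or $\omega(h)/h$ is bounded.} We take $\sigma=\sigma_j$. The quantity $\lambda\int_{\sigma_j}^Ta(t,\lambda)b(t)\,dt$ stays bounded as $\lambda\to+\infty$. The supports of the $\delta_j$ are disjoint and accumulate only at $t_*$. Hence \eqref{th:delta} shows that $|c_j-c_*|\le\nu/8$ and $c\in\CC$.

\emph{Case 2: $g_1=\dots=g_k=+\infty$, and $\omega(h)/h\to+\infty$ as $h\to0^+$.} We take $\sigma=T$. Set $h_1:=T$. For $j\ge2$ choose $h_j\le h_{j-1}/2$ such that the increments of the smooth function $c_{j-1}$ over any distance $h\le h_j$ are at most $\omega(h)/4$. In $[\tl,T]$ we have $1/(\lambda b)\le\tl-t_*$, and $\tl\to t_*$ as $\lambda\to+\infty$. By \eqref{th:delta}, for $\mu_j$ large enough,
\[
\|\delta_j\|_\infty\le2^{-j-3}\min\{\omega(h_j),g_0(\sigma_j)\}.
\]
Let $h_{j+1}<h\le h_j$. Each of $c_{j-1}$, $\delta_j$ and $\sum_{i>j}\delta_i$ has increments at most $\omega(h)/4$ over the distance $h$. So $c$ has modulus of continuity $\omega$.

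At a given time $t$, the first nonzero term $\delta_i(t)$ is at most $g_0(t)/8$ in modulus. For every later index $j$ we have $t>\sigma_j$, and hence $|\delta_j(t)|\le2^{-j-3}g_0(t)$. Thus $\sum_j|\delta_j(t)|\le g_0(t)/4$. Again every $c_j$ is admissible in Proposition~\ref{prop:resonance}, and $c\in\CC$.

In both cases, \eqref{th:resonance} gives
\[
L(\mu_j)+m(\mu_j)\le C\,\G(c_j,\mu_j)+K_j,
\]
where $K_j$ does not depend on $\mu_j$. We take $\mu_j$ so large that the left-hand side exceeds $2K_j$.

It remains to pass from $c_j$ to $c$. At a fixed frequency, $\G$ is continuous under $L^1$ convergence of coefficients with values in $[\nu_1,\nu_2]$. So there is $\eta_j>0$ such that $\|c-c_j\|_{L^1}\le\eta_j$ implies $\G(c,\mu_j)\ge\G(c_j,\mu_j)-1$. By dominated convergence, $\int_{t_*}^Ta(t,\lambda)\,dt\to0$ as $\lambda\to+\infty$. We may therefore also require that $\|\delta_j\|_{L^1}\le2^{-j}\eta_i$ for all $i<j$. Then
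\[
L(\mu_j)+m(\mu_j)\le2C(\G(c,\mu_j)+1)\qquad\forall j\ge1,
\]
which proves (iii).\qed

\subsection{Proof of Corollary~\ref{cor:thresholds}}

Let $G:=g\circ B^{-1}$. Here $g_0\equiv\nu$, and
\[
m(\lambda)=\int_0^{B(T)}\min\{\nu\lambda,\lambda^{1-i}G(x)\}\,dx.
\]
By \eqref{th:criterion}, we have to decide when $m(\lambda)=O(\log\lambda)$.

Let $i=1$. The condition reads $\int_x^{B(T)}G=O(|\log x|)$. It is sufficient because $m(\lambda)\le\nu+\int_{1/\lambda}^{B(T)}G$. Conversely, assume that $m(\lambda)=O(\log\lambda)$, and take $\lambda=x^{-2}$ with $x$ small. Then $G(x)\le\nu\lambda$, since otherwise $m(\lambda)\ge\nu\sqrt\lambda$. Hence $\int_x^{B(T)}G\le m(x^{-2})=O(|\log x|)$.

Let $i\ge2$. If the condition holds, we split the integral at $x_0:=(\log\lambda)/\lambda$ and find
\[
m(\lambda)\le\nu\log\lambda+O\left(\lambda^{1-i}(\log\lambda)^ix_0^{1-i}\right)=O(\log\lambda).
\]
Conversely, for $\lambda:=G(x)^{1/i}$ monotonicity gives $m(\lambda)\ge\min\{\nu,1\}\lambda x$. We conclude by the elementary implication
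\begin{equation}\label{est:elementary}
\lambda x=O(\log(2+\lambda))\quad\Longrightarrow\quad\lambda=O(|\log x|/x)\qquad\text{as }x\to0^+.
\end{equation}
To check it, note that the hypothesis first gives $\lambda=O(x^{-2})$, and hence $\log(2+\lambda)=O(|\log x|)$.\qed

\subsection{Proof of Theorem~\ref{thm:below}}

Let $y$ and $q$ be as in Proposition~\ref{prop:imaginary}. Set $e:=(y-q)^2/y$ and $r:=1/\lambda$.

\step{One window}
We claim that, if $x>r$ and $J:=J(x,r)=[s_0,s_1]$, then
\begin{equation}\label{est:var}
\var(x,r)\le C\left(D+\log\frac{b(s_1)}{b(s_0)}\right),\qquad\text{where }D:=\int_Je\,dt.
\end{equation}
Since the variance is bounded, we may assume that $D\le1$ and $b(s_1)\le2b(s_0)$. With $\kappa:=\lambda b(s_0)$, we then have $1/(2\kappa)\le|J|\le1/\kappa$, and $q\le2\nu_2\kappa$ in $J$.

Distinguishing whether $y\le2q$ or not, we see that $y\le2q+4e$. Hence $\int_Jy\le C$. By the Cauchy--Schwarz inequality, $\int_J|q-y|\le C\sqrt D$. The equation for $y$ can be written as
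\[
(\log y)'=2(q-y)+e,
\]
so the oscillation of $\log y$ in $J$ is at most $C\sqrt D$. Since $\min_Jy\le C/|J|\le C\kappa$, we deduce that
\[
y\le C\kappa\qquad\text{and}\qquad|y-y(s_0)|\le C\kappa\sqrt D\qquad\text{in }J.
\]
Therefore
\[
\int_J(q-y(s_0))^2\,dt\le2\int_Jye\,dt+2\int_J(y-y(s_0))^2\,dt\le C\kappa D.
\]
Finally, in $J$ we have $\lambda b\le2\kappa$ and
\[
|c-q/\kappa|=c\left(\frac{b}{b(s_0)}-1\right)\le C\log\frac{b(s_1)}{b(s_0)}.
\]
Taking $\eta=y(s_0)/\kappa$ in the definition of the variance, we obtain \eqref{est:var}.

\step{Conclusion}
The values $x\le2r$ contribute at most $\nu_2^2$ to $V(\lambda)$. For the others we integrate \eqref{est:var}, using Lemma~\ref{lem:windows}(ii) and \eqref{est:logb}. This gives
\[
V(\lambda)\le C\left(L(\lambda)+\int_0^Te\,dt\right).
\]
The last integral is bounded by Proposition~\ref{prop:imaginary}. By Proposition~\ref{prop:degenerate},
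\[
L(\lambda)\le L(\mu)\le C+\G(c,\mu)\qquad\forall\mu\ge\lambda.
\]
Integrating this against $\lambda/(\lambda^2+\mu^2)$ over $[\lambda,+\infty)$, we see that $L(\lambda)$ is also bounded by the right-hand side of \eqref{th:below}. This proves \eqref{th:below}.

The first implication in \eqref{th:chain} is Theorem~\ref{thm:above}. For the second, note that $\G(c,\cdot)$ is bounded on bounded sets, and that $R(\mu)\le R(\lambda)\max\{1,(\mu/\lambda)^\alpha\}$ for large $\lambda$. So the integral in \eqref{th:below} is $O(R(\lambda))$.\qed

\subsection{Proof of Corollaries~\ref{cor:finite}, \ref{cor:phase} and~\ref{cor:besov}}

\step{Finitely many values}
Suppose that distinct values of $c$ differ by at least $\delta>0$. In a window, let $\eta$ be a value of $c$ closest to $\bar c:=\langle c\rangle_{x,r}$. Then
\[
\delta|c-\eta|\le|c-\eta|^2\le4|c-\bar c|^2.
\]
Hence $Z_2\le4V/\delta$, which closes the chain \eqref{th:chain}.\qed

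\step{A profile composed with a phase}
The derivative $c''$ is bounded by a multiple of $|\varphi'|^2$. So the condition is sufficient by Corollary~\ref{cor:thresholds} with $i=2$.

For the converse, first consider an interval on which $\varphi$ decreases by an amount between $1$ and $2$. Since $|(\log|\varphi'|)'|\le K|\varphi'|$, the function $|\varphi'|$ varies there by a factor at most $e^{2K}$. By a change of variable, for every $\eta$ the Lebesgue mean of $(c-\eta)^2$ on this interval is at least $\delta':=\delta e^{-2K}/2$. By subdivision, the same holds on every interval on which $\varphi$ decreases by at least $1$.

Now fix $t$, and let $\lambda:=|\varphi'(t)|/(2b(t))$ and $r:=1/\lambda$. In $(0,t]$ we have $|\varphi'|\ge2\lambda b$. So $\varphi$ decreases by at least $1$ on $J(x,r/2)$ whenever $r<x\le B(t)$. For these $x$, Lemma~\ref{lem:windows}(iii) gives $\var(x,r)\ge\delta'/2$. Therefore either $\lambda B(t)\le1$, or
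\[
V(\lambda)\ge\frac{\delta'}{2}(\lambda B(t)-1).
\]
If the loss is finite, Theorem~\ref{thm:below} yields $\lambda B(t)=O(\log(2+\lambda))$. We conclude by \eqref{est:elementary}.\qed

\step{Necessary regularity}
Let $0<h\le T/3$. For $2h\le x\le T$,
\[
\int_{x-2h}^{x-h}|c(t+h)-c(t)|^2\,dt\le4h\var(x,2h).
\]
When we integrate in $x$, every $t\in[h,T-2h]$ is counted for a set of $x$ of measure $h$. Hence
\[
\int_0^{T-h}|c(t+h)-c(t)|^2\,dt\le8h\,V\left(\frac1{2h}\right)+2h\nu_2^2,
\]
and the estimate follows from \eqref{th:chain}. For $R\equiv1$ it is the definition of $B^{1/2}_{2,\infty}$. For $R(\lambda)=\log(e+\lambda)$ it gives $\|c(\cdot+h)-c\|_{L^1}=O(\sqrt{h|\log h|})$, and this is integrable against $h^{-1-s}\,dh$ near $0$ for every $s<1/2$.\qed

\end{document}
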